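\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Unif}{Uniform}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\width}{wd}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MT}{Main Theorem}

\begin{document}

\title{Equality in the $f$-Vector Theorem, One Dimension at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matroidal subdivision of the hypersimplex $\Delta(d,n)$ has at most
$\frac{(n-c-1)!}{(d-c)!(n-d-c)!(c-1)!}$ interior faces of dimension $n-c$. This was proved by Speyer for subdivisions realizable in characteristic zero, and recently by Wang in general. For each $c$ separately, we determine which subdivisions attain the bound. We do the same for a stronger family of alternating inequalities. Neither realizability nor regularity is assumed. The answer comes from a combinatorial description of the support of Speyer's polynomial $g_M(t)$. For every connected matroid $M$, the coefficient of $t^c$ is positive exactly when $1\le c\le\tau(M)$, where $\tau(M)$ is the least cost of a two-colored tree decomposition of $M$.
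\end{abstract}

\section{Motivation and Introduction}\label{Intro}

For a matroid $M$ on a finite set $E$, let $\Poly_M\subset\RR^E$ be the convex hull of the indicator vectors of its bases. Its dimension is $|E|-c(M)$, where $c(M)$ is the number of connected components. The polytope of the uniform matroid $\Unif(d,n)$, $0<d<n$, is the hypersimplex $\Delta(d,n)$. A polyhedral subdivision is \emph{matroidal} if all of its faces are matroid polytopes, and we identify these faces with their matroids. Each tropical linear space comes from a matroidal subdivision, and its bounded faces are dual to the interior faces of that subdivision.

Let $\DD$ be a matroidal subdivision of $\Delta(d,n)$ with $f_c$ interior faces of dimension $n-c$. Put
$$F_c=\frac{(n-c-1)!}{(d-c)!\,(n-d-c)!\,(c-1)!}\qquad\text{for }1\le c\le\min(d,n-d),$$
and $F_c=0$ for larger $c$. Speyer conjectured in \cite{TLS} that $f_c\le F_c$. The main theorem of \cite{Spe} proves this when $\DD$ comes from a point of the Grassmannian over the complex Puiseux series. The proof introduces a polynomial $g_M(t)$ which is additive in subdivisions, and shows that its coefficients are nonnegative when $M$ is realizable over $\mathbb{C}$. For arbitrary matroids, the coefficient of $t^{\rk M}$ was shown to be nonnegative by Berget and Fink \cite{BF}, and again by Eur, Fink and Larson \cite{EFL}. Wang \cite{Wang} has now proved that all the coefficients are nonnegative. (He credits the main idea of the nonrealizable case to an AI-generated proof obtained by Ferroni.) So $f_c\le F_c$ holds for every $\DD$.

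Less is known about equality. It holds for all $c$ simultaneously if and only if every facet of $\DD$ is series-parallel, and equality for $c=1$ already forces this \cite{TLS,Spe}. Other values of $c$ behave differently. For instance, $\Delta(3,6)$ has a subdivision with $(f_1,f_2,f_3)=(5,5,1)$, while the bounds are $(6,6,1)$. Our aim is to decide, for any one value of $c$, which subdivisions have $f_c=F_c$.

The answer involves a measure of how far a matroid is from being series-parallel. By a \emph{tree on $E$} we mean a finite tree $T$ whose vertices are colored black and white, with adjacent vertices colored differently, together with a placement of each element of $E$ at a vertex. Every leaf must receive at least one element. The \emph{branches} at a vertex $v$ are the singletons $\{e\}$ with $e$ placed at $v$ and, for each component of $T-v$, the set of elements placed in that component. They partition $E$. For a connected matroid $M$ on $E$, the \emph{width} of $v$ is
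$$\width(v)=\sum_B\rk B-\rk E\quad(v\text{ black}),\qquad
\width(v)=\sum_B\rk^\perp B-\rk^\perp E\quad(v\text{ white}),$$
where $B$ runs over the branches at $v$ and $\rk^\perp$ is the rank function of the dual matroid $M^\perp$. Define
$$\cost_M(T)=1+\sum_v\bigl(\width(v)-1\bigr),\qquad \tau(M)=\min_T\ \cost_M(T).$$
If $M$ is disconnected and has no loops or coloops, let $\tau(M)$ be the sum of $\tau$ over its components. We will see that $\tau(M)\ge c(M)$, with equality exactly for direct sums of series-parallel matroids.

\begin{MT}
Let $\DD$ be any matroidal subdivision of $\Delta(d,n)$ and let $c\ge1$. Then $f_c\le F_c$, with equality if and only if
\begin{itemize}
\item[$(*)$] every interior face $M$ of $\DD$ with $\tau(M)\ge c$ is a direct sum of series-parallel matroids.
\end{itemize}
For $c\ge2$ we also have
$$f_c-f_{c+1}+f_{c+2}-\cdots\ \le\ F_c-F_{c+1}+F_{c+2}-\cdots,$$
again with equality if and only if $(*)$ holds.
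\end{MT}

For $c=1$ both alternating sums are $1$, so the alternating inequalities imply $f_c\le F_c$ by adding two consecutive ones. The theorem shows that the values of $c$ with $f_c<F_c$ form an initial segment $\{1,\ldots,k\}$, and it computes $k$. In particular $k\ne1$: the equality $f_2=F_2$ alone forces all facets to be series-parallel. Every other value of $k$ from $0$ to $\min(d,n-d)$ occurs, as we show in section \ref{Examples}.

The inequalities follow quickly from a vanishing theorem in \cite{Wang}. The work lies in the equality cases. We prove that $g_M$ has degree $\tau(M)$ and that its sequence of coefficients has no internal zeros. Earlier results of this kind concern special matroids or a single coefficient. Ferroni \cite{Fer} gave a lattice path formula for $g_M$ when $M$ is a Schubert matroid. Xie, Zhang and Zhong \cite{XZZ} proved that there are no internal zeros when $M$ is a truncation or a free extension. Fink, Shaw and Speyer \cite{FSS} computed the coefficient of $t^{\rk M}$ in small rank and when $|E|-2\rk M\le 1$. Berget and Fink \cite{BF} showed that, for connected $M$, this coefficient vanishes if the diagonal Dilworth truncation of $M$ has less than its expected rank.

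Several ingredients are borrowed. The width of a white vertex is the node-width of Hlin\v{e}n\'y and Whittle \cite{HW}. We attach to each vertex a matroid $R_v$ which, for a tree consisting of one white vertex, is the truncation used by Berget and Fink. Our inductions on $R_v$ are modeled on the use of ear decompositions and degree three vertices in planar rigidity theory \cite{BJ,JJ}. The idea of seeking a min--max description of the degree was suggested by the formula of K\'alm\'an and T\'othm\'er\'esz \cite{KT} for the degree of an interior polynomial.

Our reference for matroids is \cite{Ox}. A matroid whose $g$-polynomial or cost we discuss is called connected only if it has at least two elements. We write $r=\rk E$ and $\lambda(A)=\rk A+\rk(E\setminus A)-r$, and we recall that $\rk^\perp A=|A|+\rk(E\setminus A)-r$. We abbreviate $A\cup\{e\}$ and $A\setminus\{e\}$ to $A+e$ and $A-e$, and put $x(A)=\sum_{e\in A}x_e$. Interiors of polytopes are relative interiors.

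\section{Geometric Preliminaries}\label{Prelim}

We will use the following properties of $g_M$. They are proved in \cite{Spe} for realizable matroids and extended to all matroids in \cite{FS}; see also \cite[Section 1]{FSS}.
\begin{itemize}
\item[(G1)] If $M$ has a loop or a coloop then $g_M=0$. For any matroidal subdivision of $\Poly_M$ we have $g_M=\sum g_N$, summed over the interior faces $N$.
\item[(G2)] We have $g_{M^\perp}=g_M$ and $g_{M_1\oplus M_2}=g_{M_1}g_{M_2}$. For connected matroids, $g$ is unchanged by series and parallel extension, and the $2$-sum satisfies $g_{M_1+_2M_2}=g_{M_1}g_{M_2}/t$.
\item[(G3)] We have $g_{\Unif(d,n)}=\sum_cF_ct^c$. For connected $M$, the coefficient of $t$ is Crapo's invariant $\beta(M)$. This is $1$ if and only if $M$ is series-parallel \cite{Bry}, and then $g_M=t$.
\end{itemize}

The polytope $\Poly_M$ is defined by $x(E)=r$ and the inequalities $x(Y)\le\rk Y$. Call $Y$ \emph{tight} on a face $N$ if $x(Y)=\rk Y$ throughout $N$. If $\emptyset=Y_0\subset\cdots\subset Y_k=E$ is a maximal chain of tight sets, then the components of $N$ are the minors $(M|Y_i)/Y_{i-1}$. In particular, the first is a restriction of $M$ and the last is a contraction.

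Let $M$ be connected, with $n$ elements. The Bergman fan $\Sigma_M\subset\RR^E/\RR(1,\ldots,1)$ consists of those $x$ for which every set $\{i:x_i\ge s\}$ is a flat. Put $\Sigma=\Sigma_M\times\Sigma_{M^\perp}$. Fix $z\in\RR^E$. For $S\subsetneq E$, let $X_S$ be the set of $(x,y)\in\Sigma$ such that the vector $x+y+z$ attains its minimum at every coordinate outside $S$. Put $\partial X_S=\bigcup_{i\in S}X_{S-i}$. Homology has rational coefficients.

\begin{theorem}[Wang {\cite[Theorem 1.3, the formula after it, and Lemma 4.7]{Wang}}]\label{WangThm}
Let $M$ be connected of rank at least $2$ and let $z$ be generic. For $\emptyset\ne S\subsetneq E$, the polyhedral complex $X_S$ has dimension at most $|S|-1$, and $H_i(X_S,\partial X_S)=0$ for $i\ne|S|-1$. Moreover,
$$g_M(t)=\sum_{\emptyset\ne S\subsetneq E}\dim H_{|S|-1}(X_S,\partial X_S)\,t^{|S|}.$$
\end{theorem}

Write $g_M=\sum g_ct^c$ and set $\eps_c(M)=g_c-g_{c+1}+g_{c+2}-\cdots$, so that $g_c=\eps_c+\eps_{c+1}$.

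\begin{prop}\label{Monotone}
If $M$ is connected, then $\eps_1(M)=1$ and $\eps_c(M)\ge0$ for all $c\geq 1$. If $N$ is $M\setminus e$ or $M/e$ and is also connected, then $\eps_c(M)\ge\eps_c(N)$ for all $c\geq 1$. In particular, $\deg g_M\ge\deg g_N$.
\end{prop}

\begin{proof}
By duality we need only treat $N=M\setminus e$. In rank $1$ we have $g_M=g_N=t$, so let $r\ge2$.

Filter $\Sigma$ by the subcomplexes $\Sigma^{(c)}=\bigcup_{|S|=c}X_S$. We have $\Sigma^{(n-1)}=\Sigma$, and $\Sigma^{(0)}=\emptyset$ because $\dim\Sigma=n-2$ and $z$ is generic. Since $X_S\cap X_{S'}=X_{S\cap S'}$, theorem \ref{WangThm} shows that $H_*(\Sigma^{(c)},\Sigma^{(c-1)})$ is a space $V_c$ of dimension $g_c$, concentrated in degree $c-1$. As in cellular homology, the $V_c$ form a complex which computes the homology of $\Sigma$. Since $\Sigma$ is a cone,
$$0\to V_{n-1}\to\cdots\to V_1\to\QQ\to0$$
is exact. Hence $\eps_1=1$ and $\eps_c=\dim\tilde H_{c-2}(\Sigma^{(c-1)})$ for $2\le c\le n$.

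Now use primes for the objects attached to $M\setminus e$, and let $2\le c\le n-1$; for larger $c$ we have $\eps_c(M\setminus e)=0$. Choose $z'$ generic, so that $z=(z',z_e)$ is generic for all but finitely many $z_e$. Let $K\subset\Sigma'^{(c-1)}$ be a compact subpolyhedron carrying its homology. Represent the points $(x,y)\in K$ by vectors with $\min x=0$ and $\min(x+y+z')=0$, and extend them by
$$x_e=\max\bigl\{s:e\in\cl\{i\ne e:x_i\ge s\}\bigr\},\qquad y_e=-z_e-x_e.$$
The upper level sets of the extended $x$ are the closures of the old ones, so $x\in\Sigma_M$. If $z_e$ is sufficiently negative then, throughout $K$, the largest coordinate of $y$ is $y_e$. As $(M\setminus e)^\perp=M^\perp/e$ is loopless, it follows that $y\in\Sigma_{M^\perp}$. We have thus embedded $K$ piecewise linearly in $\Sigma^{(c-1)}$. This complex has dimension at most $c-2$, so the embedding is injective on $\tilde H_{c-2}$.
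\end{proof}

\textbf{Remark:} A related deletion--contraction inequality for the coefficients $g_c$ is announced in \cite[Theorem 1.17]{Wang}, with its proof deferred. We do not use it.

\section{Rigid trees and summary of results}\label{Summary}

We begin by rewriting the cost. For an edge $a$ of $T$, let $A_a$ be the set of elements on the same side of $a$ as its white end. Let $b$ be the number of black vertices, and let $Z$ be the set of elements placed at black vertices. A white vertex $v$ has width $r-\sum_{a\ni v}(r-\rk A_a)$. A black vertex $v$ has width $\sum_{a\ni v}\rk A_a-r$ plus the number of elements placed there. Summing,
\begin{equation}\label{CostFormula}
\cost_M(T)=(1-2b)r+|Z|+\sum_a\bigl(2\rk A_a-s_M(A_a)\bigr),
\end{equation}
where $s_M(A)$ is the number of components of $M$ meeting both $A$ and $E\setminus A$.

So far $s_M(A_a)$ is always $1$. We now take (\ref{CostFormula}) as the definition of the cost for any $M$ without loops or coloops. We also apply it to trees which have acquired empty leaves, since deleting an empty leaf does not change it. With this definition, $\cost_M(T)$ is the sum of $\cost_{M_i}(T)$ over the components $M_i$ of $M$, where the elements outside $M_i$ are forgotten.

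Let $M$ be connected, and let $Y\ne\emptyset,E$ be a set of elements all placed at one vertex. Moving $Y$ to a new leaf attached to that vertex changes the cost by
\begin{equation}\label{LeafMove}
2\rk Y-1-|Y|\quad\text{(new leaf white)},\qquad 2\rk^\perp Y-1-|Y|\quad\text{(new leaf black)}.
\end{equation}

Next we describe a local test for minimal cost. For a set $I$ of branches at $v$, let $B_I$ be their union, and put
\begin{equation}\label{Rho}
\rho_v(I)=\begin{cases}\rk B_I-\sum_{B\in I}\bigl(r-\rk(E\setminus B)\bigr)&\text{if $v$ is white,}\\[2pt]
\sum_{B\in I}\rk B-\bigl(r-\rk(E\setminus B_I)\bigr)&\text{if $v$ is black.}\end{cases}
\end{equation}
Duality exchanges these two formulas. Since $\rk$ is submodular, $\rho_v$ is increasing and submodular. Its value on a single branch $B$ is $\lambda(B)\ge1$, and its value on the set of all branches is $\width(v)$. In particular, all widths are positive. Put
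$$\kappa_v(I)=1\ \text{ if }|I|=1,\qquad \kappa_v(I)=2\rho_v(I)-1\ \text{ if }|I|\ge2.$$
We call $v$ \emph{rigid} if
$$\sum_j\kappa_v(I_j)\ge2\width(v)$$
for every partition of its branches into at least two parts $I_j$. We call $T$ rigid if all of its vertices are.

Call $T$ \emph{prepared} if it has a white leaf whose set of elements $A$ satisfies $2\le|A|<|E|$. When $|E|\ge3$, any tree can be made prepared as follows. Repeatedly delete a leaf carrying just one element, and move that element to the neighboring vertex. If only one vertex is left, move one element out to a new leaf. Finally, if necessary, swap the colors and replace $M$ by $M^\perp$. A leaf carrying one element is rigid of width $1$, so these steps affect neither cost nor rigidity.

The Main Theorem rests on three propositions.

\begin{prop}\label{Upper}
If $M$ has no loops or coloops, then $\deg g_M\le\cost_M(T)$ for every tree $T$.
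\end{prop}

\begin{prop}\label{Degree}
Let $M$ be connected. Every tree of minimal cost is rigid, and every rigid tree has cost $\deg g_M$. In particular, $\deg g_M=\tau(M)$.
\end{prop}

\begin{prop}\label{NoGaps}
If $M$ is connected, then $\eps_c(M)>0$ for $1\le c\le\tau(M)$. Consequently, the coefficient of $t^c$ in $g_M$ is positive exactly when $1\le c\le\tau(M)$.
\end{prop}

We first deduce the Main Theorem from them. Call a polynomial \emph{full} if it is zero or if all of its coefficients, from the constant term to the leading one, are positive. If $\eta_1$ and $\eta_2$ are full, then
\begin{equation}\label{FullProduct}
\bigl(1+(1+t)\eta_1\bigr)\bigl(1+(1+t)\eta_2\bigr)=1+(1+t)\eta,
\end{equation}
where $\eta=\eta_1+\eta_2+(1+t)\eta_1\eta_2$ is again full. For connected $M$ we have $g_M/t=1+(1+t)\sum_{c\ge2}\eps_ct^{c-2}$. So, for any $M$ without loops or coloops,
$$g_M=t^{c(M)}\bigl(1+(1+t)\eta_M\bigr),\qquad\eta_M\text{ full},\qquad\deg g_M=\tau(M).$$
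By (G3), we have $\eta_M=0$, or equivalently $\tau(M)=c(M)$, exactly when $M$ is a direct sum of series-parallel matroids.

The interior faces of $\DD$ have no loops or coloops. Summing over them, (G1) and (G3) give
$$\sum_c(F_c-f_c)t^c=(1+t)\sum_Mt^{c(M)}\eta_M .$$
Let $\gamma_c$ be the coefficient of $t^{c-1}$ in the last sum. Then $\gamma_1=0$ and $F_c-f_c=\gamma_c+\gamma_{c+1}$. So $\gamma_c$ is the difference between the two alternating sums in the Main Theorem. It is nonnegative, and it is positive if and only if some interior face satisfies $c(M)<c\le\tau(M)$.

Let $c\ge2$. Such a face violates $(*)$. Conversely, suppose that $M$ violates $(*)$. If $c(M)<c$ then $\gamma_c>0$. Otherwise $M$ lies in an interior face $N$ with $c(N)=c-1$. The components of $M$ are minors of $N$, so $N$ is not a direct sum of series-parallel matroids either. Thus $\tau(N)\ge c$, and again $\gamma_c>0$. So $\gamma_c=0$ if and only if $(*)$ holds.

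Finally, $(*)$ for $c$ implies $(*)$ for $c+1$, and the conditions for $c=1$ and $c=2$ coincide. Hence, for every $c\geq 1$, we have $\gamma_c+\gamma_{c+1}=0$ if and only if $(*)$ holds. \qed

\medskip
In section \ref{Decomposition} we derive a recursion for $g_M$. The three propositions are proved in sections \ref{UpperProof}, \ref{DegreeProof} and \ref{GapProof}. We end with examples and questions.

\section{A decomposition result}\label{Decomposition}

Let $M$ be connected, and let $e$ and $f$ be elements which are neither parallel nor in series. We will enlarge $\Poly_M$ by moving $e$ and $f$ to generic positions on the line that they span, and then subdivide the result in two ways.

Let $M'$ be the matroid induced from $M$ by the bipartite graph which joins each of $e,f$ to both of $e,f$, and each other element to itself. By Rado's theorem, a set containing both or neither of $e,f$ has the same rank in $M'$ as in $M$, and for $Y\subseteq E-e-f$ we have
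$$\rk_{M'}(Y+e)=\rk_{M'}(Y+f)=\min\bigl(\rk Y+1,\ \rk(Y+e+f)\bigr).$$
Put $W=(M'\setminus f)/e$. Then
\begin{equation}\label{WRank}
\rk_WY=\begin{cases}\rk Y-1&\text{if }e,f\in\cl Y,\\ \rk Y&\text{otherwise.}\end{cases}
\end{equation}

Call a proper face of $\Poly_M$ \emph{upper} if each of its tight sets other than $\emptyset$ and $E$ contains $e$ but not $f$. Define \emph{lower} faces by exchanging $e$ and $f$. Let $\Sep$ be the set of upper and lower faces which have no loops or coloops.

\begin{prop}\label{Recursion}
The matroid $W$ is connected. There are connected matroids $M_-$ and $M_+$ on $E$, in which $e$ and $f$ are parallel and in series respectively, such that
\begin{equation}\label{Rec}
g_M+(1+t^{-1})\sum_{N\in\Sep}g_N=g_{M_-}+g_{M_+}+t\,g_W .
\end{equation}
The polytopes of $M_\pm$, of $\Unif(1,2)\oplus W$ and of each $N\in\Sep$ lie in $\Poly_{M'}$ and meet its interior.
\end{prop}

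\begin{proof}
Let $\xi\in\RR^E$ be $1$ at $e$, $-1$ at $f$ and $0$ elsewhere. The set $\Poly_M+\RR\xi$ is defined by $x(E)=r$ and the inequalities $x(Y)\le\rk Y$ for those $Y$ which contain both or neither of $e,f$. Indeed, eliminating the coefficient of $\xi$ leaves these and the inequalities $x(Y)+x(Y')\le\rk Y+\rk Y'$, where $Y\cap\{e,f\}=\{e\}$ and $Y'\cap\{e,f\}=\{f\}$. The latter follow from the inequalities for $Y\cap Y'$ and $Y\cup Y'$. Comparing with the rank function of $M'$, we get
$$\Poly_{M'}=(\Poly_M+\RR\xi)\cap[0,1]^E .$$
We show that both sides of (\ref{Rec}) equal $g_{M'}$.

First cut $\Poly_{M'}$ by the hyperplane $x_e+x_f=1$. This meets the interior, since some basis contains both of $e,f$ and some basis contains neither. Within the cube, membership in $\Poly_{M'}$ depends on $x_e$ and $x_f$ only through their sum. So the two halves are the polytopes of a parallel extension $M_-$ of $M'\setminus f$ and a series extension $M_+$ of $M'/f$. The wall between them is the polytope of $\Unif(1,2)\oplus W$. By their dimensions, $M_\pm$ and $W$ are connected. Now (G1) gives the right side of (\ref{Rec}).

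Next, subdivide $\Poly_M+\RR\xi$ into $\Poly_M$ and the prisms swept out by moving its facets outward in the directions $\pm\xi$. Intersect this subdivision with the cube. A proper face of $\Poly_M$ meets the interior of $\Poly_M+\RR\xi$ exactly when it is upper or lower. On an upper face only $e$ can be a coloop and only $f$ can be a loop. In either case the face and its prism miss the open cube, and similarly for lower faces. So the interior faces of our subdivision are $\Poly_M$, the faces $N\in\Sep$, and one truncated prism for each $N\in\Sep$.

Let $N\in\Sep$ be upper; the lower case is symmetric. Then $e$ and $f$ lie in different components of $N$. Add an element $p$ in series with $e$ and an element $p'$ parallel to $f$, and take the $2$-sum of these two components along $p$ and $p'$. The polytope of a $2$-sum is obtained by imposing $x_p+x_{p'}=1$ and forgetting these two coordinates. With $s=x_{p'}=1-x_p$, the result is the set of points $x+s\xi$ in the cube with $x\in\Poly_N$ and $s\ge0$. This is the truncated prism. So the subdivision is matroidal, and by (G2) the prism contributes $g_N/t$. Now (G1) gives the left side of (\ref{Rec}).
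\end{proof}

\textbf{Example:} Let $M$ be the graphical matroid of $K_4$, and let $e$ and $f$ be adjacent edges. Then $g_M=2t+2t^2+t^3$, and $\Sep$ consists of two facets, each with $g_N=t^2$. Both sides of (\ref{Rec}) are $4t+4t^2+t^3$.

\section{Proof of proposition \ref{Upper}}\label{UpperProof}

\begin{lemma}\label{Inclusion}
In the setting of section \ref{Decomposition}, let $T$ be a tree in which $e$ and $f$ are placed at the same vertex. Suppose that $\Poly_N$ lies in $\Poly_{M'}$ and meets its interior. Then $\cost_N(T)\le\cost_M(T)$. If equality holds, then $\rk_NA_a=\rk_MA_a$ and $s_N(A_a)=1$ for every edge $a$.
\end{lemma}

\begin{proof}
Each $A=A_a$ contains both or neither of $e,f$, so $\rk_NA\le\rk_{M'}A=\rk_MA$. If $s_N(A)=0$, then $x(A)=\rk_NA$ throughout $\Poly_N$. Evaluating at an interior point of $\Poly_{M'}$ gives $\rk_NA<\rk_MA$. So in every case $2\rk_NA-s_N(A)\le2\rk_MA-1$, with equality only as stated. Now use (\ref{CostFormula}).
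\end{proof}

We prove proposition \ref{Upper} by induction on $|E|$. Degree and cost are both additive over components, so we may assume that $M$ is connected. If $|E|=2$, then $g_M=t$ and the cost is at least $1$. Otherwise we may assume that $T$ is prepared. Choose two elements $e$ and $f$ at a white leaf.

If $e$ and $f$ are parallel, delete $f$. This does not change $g$ and does not increase (\ref{CostFormula}). If they are in series, contract $f$. An element at a white vertex lies in exactly $b$ of the sets $A_a$, as one sees by rooting $T$ at that vertex. The ranks of these $b$ sets drop by one, as does $r$, and no rank increases. So the cost decreases while $g$ is unchanged. In both cases we are done by induction.

In the remaining case we use (\ref{Rec}). The matroids $M_\pm$ are covered by the previous paragraph. The matroids $\Unif(1,2)\oplus W$ and $N\in\Sep$ are disconnected, so they are covered by induction. By lemma \ref{Inclusion}, each of them has a $g$-polynomial of degree at most $\cost_M(T)$. Hence so does $M$. \qed

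\section{Proof of proposition \ref{Degree}}\label{DegreeProof}

Throughout this section, $M$ is connected.

\begin{lemma}\label{Cheapest}
A tree of minimal cost is rigid.
\end{lemma}

\begin{proof}
By duality it is enough to consider a white vertex $v$. Move each element at $v$ to a black leaf of its own. This changes neither the cost nor the branches at $v$. Let $I_1,\ldots,I_s$ be a partition of the branches, with $s\ge2$. Replace $v$ by a new black vertex adjacent to new white vertices $v_1,\ldots,v_s$, and attach the branches in $I_j$ to $v_j$. By (\ref{CostFormula}), the cost changes by
$$\sum_j(2\rk B_{I_j}-1)-2r=\sum_j\bigl(2\rho_v(I_j)-1\bigr)-2\width(v).$$
Whenever $I_j$ is a single branch $B$, delete $v_j$ and identify its two black neighbors. This changes the cost by a further $2-2\lambda(B)$. The total change is $\sum_j\kappa_v(I_j)-2\width(v)$, which must therefore be nonnegative.
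\end{proof}

By a theorem of Edmonds \cite{Edm} (see also \cite[Chapter 48]{Sch}), there is a matroid $R_v$ on the branches at $v$ in which $I$ is independent when $|J|\le2\rho_v(J)-1$ for all nonempty $J\subseteq I$. The rank of a set $I$ in $R_v$ is the minimum of $\sum_j\kappa_v(I_j)$ over the partitions of $I$.

Let $|I|\ge2$. If a partition with at least two parts attains this minimum, then the rank is additive over its parts, so $R_v|I$ is disconnected. Conversely, if $R_v|I$ is disconnected, then minimizing partitions of its components combine to give such a partition. So $R_v|I$ is connected exactly when the one-part partition is the only minimizer, and its rank is then $2\rho_v(I)-1$. In particular,
\begin{center}
\emph{$v$ is rigid if and only if $R_v$ is connected, and then $R_v$ has rank $2\width(v)-1$.}
\end{center}

We record two consequences of (\ref{Rho}). First, let $v$ be white, with set of branches $\mathcal{B}$, and let $Y$ be a set of elements placed at $v$, regarded as singleton branches. Then
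\begin{equation}\label{RhoElements}
\rho_v(Y)=\rk Y,\qquad\rho_v(\mathcal{B}\setminus Y)=\width(v)-|Y|+\rk^\perp Y .
\end{equation}
Second, we have the following observation about a vertex $x$ of either color.
\begin{itemize}
\item[(U)] Suppose that we alter $M$, removing some elements of one branch $B_0$ at $x$. Suppose that the unions of branches which include $B_0$ all lose the same amount of rank, and that the other unions keep their ranks. Then $\rho_x$ is unchanged.
\end{itemize}

Call $X\subsetneq E$ \emph{sparse} if every nonempty $Y\subseteq X$ satisfies
$$|Y|\le2\rk Y-1\qquad\text{and}\qquad|Y|\le2\rk^\perp Y-1.$$
No two elements of a sparse set are parallel or in series. An \emph{ear} of a tree is a sparse set $X$, with $|X|\ge2$, which is the set of elements at some leaf, and which satisfies $|X|=2\rk X-1$ if that leaf is white and $|X|=2\rk^\perp X-1$ if it is black. An ear has odd size, so it has at least three elements.

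\begin{lemma}\label{Ear}
Let $T$ be rigid and prepared, with white leaf $v$ carrying the set $A$. Then $\rk(A-e)=\rk A$ for all $e\in A$, and at least one of the following holds.
\begin{itemize}
\item[(a)] For some $e\in A$, the matroid $M\setminus e$ is connected, and $T$ is a rigid tree for it of the same cost.
\item[(b)] Some $X\subseteq A$ is an ear of a tree with the same cost as $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ denote the branch $E\setminus A$, and put $w=\width(v)=\rk A$. Then $R=R_v$ is a connected matroid of rank $2w-1$ on $A+p$. It has no coloops, so $2w-2\le\rk_R(A-e)\le2\rk(A-e)-1$. This gives the first claim.

Let $G$ be maximal among the proper subsets of $A+p$ which contain $p$ and on which $R$ is connected, where we allow $G=\{p\}$. Let $X$ be its complement.

Suppose that $X=\{e\}$, so that $R\setminus e$ is connected. If $M|(A-e)$ were the direct sum of its restrictions to nonempty sets $A_1$ and $A_2$, then the partition $A_1,A_2,\{p\}$ would have $\sum\kappa_v\le2w-1$, contrary to the connectivity of $R\setminus e$. So $A-e$ lies in one component of $M\setminus e$. As $A-e$ spans $e$ and $M$ is connected, $M\setminus e$ is connected. Deleting $e$ replaces $\rho_v$ by its restriction and, by (U), leaves every other $\rho_x$ unchanged. Thus (a) holds.

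Now suppose that $|X|\ge2$. By the maximality of $G$, a circuit of $R$ which meets both $G$ and $X$ contains $X$. Such a circuit exists, so $X$ is independent in $R$, and every circuit meeting $X$ contains $X$. Let $\emptyset\ne Y\subseteq X$. Independence gives $|Y|\le2\rk Y-1$. After one element of $X$ is deleted from $R$ the others are coloops, so (\ref{RhoElements}) gives
$$2w-|Y|=\rk_R\bigl((A+p)\setminus Y\bigr)\le2\bigl(w-|Y|+\rk^\perp Y\bigr)-1.$$
This says that $|Y|\le2\rk^\perp Y-1$. So $X$ is sparse.

If $G=\{p\}$, then $R$ is a circuit, so $|A|=2w-1$ and $X=A$ is an ear of $T$. If $|G|\ge2$, then the displayed inequality is an equality for $Y=X$, because $R|G$ is connected. By (\ref{LeafMove}), moving $X$ to a new black leaf costs nothing and makes $X$ an ear.
\end{proof}

In case (b) we will apply (\ref{Rec}) to two elements of the ear. The next lemma shows that the terms $g_N$ do not reach the top degree, and the one after it will show that $t\,g_W$ does.

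\begin{lemma}\label{Faces}
Let $X$ be an ear of a tree $T$, and let $e,f\in X$ be distinct. Then $\deg g_N<\cost_M(T)$ for every $N\in\Sep$.
\end{lemma}

\begin{proof}
Duality exchanges upper and lower faces, so we may assume that $X$ is at a white leaf. Let $N_i$ be the components of $N$, with ground sets $C_i$. By proposition \ref{Upper} and lemma \ref{Inclusion},
$$\deg g_N=\sum_i\deg g_{N_i}\le\sum_i\cost_{N_i}(T)=\cost_N(T)\le\cost_M(T).$$
Suppose that equality holds throughout. Then $T$ has minimal cost for each $N_i$. Also $\rk_NX=\rk_MX$, and exactly one $C_i$ meets both $X$ and its complement.

For each $C_i$ meeting $X$, move $C_i\cap X$ from the leaf to its black neighbor. This changes $\cost_{N_i}$ by $|C_i\cap X|-2\rk_N(C_i\cap X)$, plus $1$ if $C_i\not\subseteq X$. These changes are nonnegative, and their sum is $|X|-2\rk_MX+1=0$. So each is zero. Hence every component $N_i$ contained in $X$ has rank and corank both equal to $|C_i|/2$.

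Take a maximal chain of sets tight on $N$. Since $N$ is upper or lower, the first component in this chain contains one of $e,f$ and the last contains the other. These two components are distinct and both meet $X$, so one of them has ground set $C\subseteq X$. If it is the first, it is a restriction of $M$, and $|C|=2\rk_MC$. If it is the last, it is a contraction of $M$, and $|C|=2\rk_M^\perp C$. Both contradict the sparsity of $X$.
\end{proof}

\begin{lemma}\label{Wall}
Let $T$ be rigid and prepared, with white leaf $v$ carrying a set $A$ of at least three elements. Let $e,f\in A$ be neither parallel nor in series. Then $T$ is a rigid tree for $W$, and $\cost_W(T)=\cost_M(T)-1$.
\end{lemma}

\begin{proof}
Recall that $W$ is connected. We use primes for quantities computed in $W$. If $A\subseteq Y\subseteq E$, then $\rk(Y-e)=\rk Y$ by lemma \ref{Ear}, so (\ref{WRank}) gives $\rk_W(Y-e-f)=\rk Y-1$. A set disjoint from $A$ loses one unit of rank if it spans $e$ and $f$, and otherwise keeps its rank. Let $u$ be the black neighbor of $v$.

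\emph{Vertices other than $u$ and $v$.} We claim that no branch $B\ne A$ at $u$ spans both $e$ and $f$. Suppose that $B$ does, and let $I$ be the set of the remaining branches at $u$. Then
$$\rho_u(I)=\width(u)-\bigl(\rk A+\rk B-\rk(A\cup B)\bigr)\le\width(u)-2.$$
So the partition $\{A\},\{B\},I$, with $I$ omitted if it is empty, contradicts the rigidity of $u$. This proves the claim. At a vertex $x\ne u,v$, each union of branches either contains $A$ or lies within one branch $B\ne A$ at $u$. So $\rho'_x=\rho_x$ by (U).

\emph{The vertex $u$.} By (\ref{Rho}) and the claim, $\rho'_u(I)=\rho_u(I)-1$ if $A\in I$ and $E\setminus B_I$ spans $e$ and $f$. Otherwise $\rho'_u(I)=\rho_u(I)$. In particular, the width of $u$ is unchanged. If $\rho_u(I)$ does drop and $|I|\ge2$, then
$$\rho_u(I)-\rho_u(I-A)=\rk A+\rk(E\setminus B_I)-\rk\bigl(A\cup(E\setminus B_I)\bigr)\ge2,$$
so $\kappa'_u(I)\ge\kappa_u(I-A)+\kappa_u(\{A\})$. Thus the sum of $\kappa'_u$ over any partition is at least the sum of $\kappa_u$ over that partition or a refinement of it. So $u$ remains rigid.

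\emph{The vertex $v$.} Its width drops from $w=\rk A$ to $w-1$. We have $\rho'_v(I)=\rho_v(I)-1$ if $\rho_v(I+e+f)=\rho_v(I)$, and $\rho'_v(I)=\rho_v(I)$ otherwise. Take a partition of the remaining branches into at least two parts, and let $\sigma$ be the sum of $\kappa'_v$ over it. We must show that $\sigma\ge2w-2$. Let $I_1,\ldots,I_j$ be the parts of size at least two on which $\rho_v$ drops.

If $j=0$, add $\{e\}$ and $\{f\}$ as new parts. If $j=1$, add $e$ and $f$ to $I_1$. In both cases the sum of $\kappa_v$ over the new partition is $\sigma+2$, so $\sigma+2\ge2w$. If $j\ge2$, merge $I_1,\ldots,I_j$ and $\{e,f\}$ into one part $I$. Since $\rho_v(\{e,f\})=2$, submodularity gives $\rho_v(I)\le\sum_i\rho_v(I_i)-2(j-1)$. Therefore
$$\kappa_v(I)\le\sum_i\kappa'_v(I_i)+3-j.$$
The sum of $\kappa_v$ over the new partition is thus at most $\sigma+1$. It is also at least the rank of $R_v$, which is $2w-1$. Again $\sigma\ge2w-2$.
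\end{proof}

We can now prove proposition \ref{Degree}. By lemma \ref{Cheapest} and proposition \ref{Upper}, it remains to show that $\deg g_M\ge k$ whenever $M$ has a rigid tree $T$ of cost $k$. We use induction on $|E|$. If $|E|=2$, all widths are $1$ and $k=1$. Otherwise we may assume that $T$ is prepared, and we apply lemma \ref{Ear}.

In case (a), induction and proposition \ref{Monotone} give $\deg g_M\ge\deg g_{M\setminus e}\ge k$.

In case (b), choose distinct $e,f\in X$ and compare the coefficients of $t^k$ in (\ref{Rec}). By lemma \ref{Wall} and induction, $g_W$ has degree $k-1$. The three polynomials on the right have nonnegative coefficients, so the coefficient of $t^k$ there is positive. By lemma \ref{Faces}, the sum over $\Sep$ contributes nothing to this coefficient. So $t^k$ occurs in $g_M$. \qed

\section{Proof of proposition \ref{NoGaps}}\label{GapProof}

Proposition \ref{Degree} lets us certify the value of $\tau$ on a minor by exhibiting a rigid tree. We use this to remove an element while lowering $\tau$ by at most one. The element must be chosen with care: deleting a rim edge from a wheel of any size gives a series-parallel matroid.

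\begin{lemma}\label{Chain}
Let $M$ be $3$-connected, with at least seven elements. Then, for some $e$, one of the connected matroids $M\setminus e$ and $M/e$ has $\tau\ge\tau(M)-1$.
\end{lemma}

\begin{proof}
Apply lemma \ref{Ear} to a prepared tree of minimal cost, dualizing if necessary. In case (a) we are done by proposition \ref{Degree}. Otherwise some tree $T_1$ of minimal cost has an ear $X$. Choose the pair $(T_1,X)$ with $|X|$ as small as possible. By duality we may assume that $X$ is at a black leaf. Write $|X|=2m+1$, so that $\rk^\perp X=m+1$.

Let $T$ be obtained from $T_1$ by deleting that leaf and moving $X$ to its white neighbor $u$. By (\ref{LeafMove}), $T$ also has minimal cost, so it is rigid. We have
\begin{equation}\label{Strict}
|Y|\le2\rk Y-2\quad\text{and}\quad|Y|\le2\rk^\perp Y-2\qquad\text{for }Y\subsetneq X,\ |Y|\ge2.
\end{equation}
Otherwise we could move $Y$ at no cost to a new white leaf of $T_1$ or a new black leaf of $T$, and obtain a smaller ear.

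Write $\rho$, $\kappa$, $R$ and $w$ for $\rho_u$, $\kappa_u$, $R_u$ and $\width(u)$, computed in $T$. Let $Q$ be the set of branches at $u$ other than the elements of $X$. By (\ref{RhoElements}), $\rho(Q)=w-m$, so $\rk_RQ\le2w-1-2m$. Since $R$ has rank $2w-1$ and no coloops, it follows that
\begin{equation}\label{QRank}
\rk_R(Q\cup Y)=2w-1-2m+|Y|\qquad\text{for all }Y\subsetneq X.
\end{equation}

Let $e\in X$. Sparsity gives $\rk^\perp(X-e)=\rk^\perp X$, which means that $e\notin\cl(E\setminus X)$. Consider $T$ as a tree for $M/e$. By (U), $\rho_x$ is unchanged for $x\ne u$. At $u$ we get the function $\rho'(I)=\rho(I+e)-1$, which agrees with $\rho$ on subsets of $Q$. The width of $u$ becomes $w-1$, and the cost becomes $\tau(M)-1$. If $u$ remains rigid for some $e\in X$, then we are done by proposition \ref{Degree}. We suppose that it never does and derive a contradiction.

\textbf{Part 1: $X$ has three elements.} Fix $e\in X$, and let $I_1,\ldots,I_s$, $s\ge2$, be a partition of $Q\cup(X-e)$ with $\sum\kappa'(I_j)\le2w-3$. Write $I_j=Q_j\cup Y_j$ with $Q_j\subseteq Q$ and $Y_j\subseteq X-e$. No $Y_j$ is all of $X-e$, since adding $e$ to that part would give $\sum\kappa\le2w-1$, contrary to the rigidity of $u$ in $M$. We claim that
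\begin{equation}\label{PartBound}
\kappa'(I_j)\ge\rk_RQ_j+|Y_j|,
\end{equation}
except that the left side may be one less when $Q_j\ne\emptyset$ and $|Y_j|=2m-1$.

This is clear if $Y_j=\emptyset$ or $|I_j|=1$. In the other cases $\kappa'(I_j)=2\rho(I_j+e)-3$. If $Q_j=\emptyset$, apply (\ref{Strict}) to $Y_j+e$. If $Q_j\ne\emptyset$, put $Y'=(X-e)\setminus Y_j$. Submodularity and (\ref{RhoElements}) give
$$\rho(I_j+e)-\rho(Q_j)\ge\rho(Q\cup Y_j+e)-\rho(Q)=m-|Y'|+\rk^\perp Y'.$$
As $|Y_j|=2m-|Y'|$, we get
$$\kappa'(I_j)\ge\bigl(2\rho(Q_j)-1\bigr)+|Y_j|+\bigl(2\rk^\perp Y'-|Y'|-2\bigr).$$
The last term is nonnegative by (\ref{Strict}) if $|Y'|\ge2$, and it is $-1$ if $|Y'|=1$. This proves the claim.

By (\ref{QRank}), the right sides of (\ref{PartBound}) sum to at least $\rk_RQ+2m=2w-1$. So there must be two exceptional parts. Then $2(2m-1)\le2m$, so $m=1$, and all of our estimates are equalities. In particular $\sum_j\rk_RQ_j=\rk_RQ$, so each $Q_j$ is a union of components of $R|Q$.

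\textbf{Part 2: $M$ has six elements.} For distinct $e,f\in X$, and for $P$ a union of components of $R|Q$, put
$$h_{ef}(P)=2\rho(P+e+f)-3-\rk_RP .$$
This function is submodular in $P$, since $\rk_R$ is additive over components. It is nonnegative, since $\rk_R(P+e+f)=\rk_RP+2$ by (\ref{QRank}). Also $h_{ef}(\emptyset)=1$.

In the partition for $e$ from Part 1, the part containing $f$ is exceptional. So it has the form $Q^e_f+f$ with $h_{ef}(Q^e_f)=0$. By submodularity, the set $P_{ef}=Q^e_f\cap Q^f_e$ also has $h_{ef}(P_{ef})=0$, and so it is nonempty. The three sets $P_{ef}$ are pairwise disjoint, because any two of them lie in different parts of one of our partitions. Call them $P_1,P_2,P_3$, and let $L_i$ be $P_i$ together with its two elements of $X$. Thus $2\rho(L_i)=\rk_RP_i+3$.

Put $P=P_1\cup P_2\cup P_3$. The sets $L_2$ and $L_3$ share one element of $X$, and $L_1$ shares two independent elements with $L_2\cup L_3$. Hence
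$$\rho(L_2\cup L_3)\le\rho(L_2)+\rho(L_3)-1,\qquad\rho(P\cup X)\le\sum_i\rho(L_i)-3.$$
The second inequality gives $\rk_R(P\cup X)\le\rk_RP+2$. Therefore
$$\rk_R(P\cup X)+\rk_R(Q\setminus P)\le\rk_RQ+2=2w-1.$$
Since $R$ is connected, $P=Q$. It follows that $w=\sum_i\rho(L_i)-3$.

No element of $X$ is spanned by $E\setminus X$, so $\rho(P_1)\le\rho(L_1)-1$. Using (\ref{Rho}),
$$\lambda(B_{P_1})=\rho(P_1)+\rho(L_2\cup L_3)-w\le1 .$$
As $M$ is $3$-connected, $B_{P_1}$ is a single element. The same holds for $B_{P_2}$ and $B_{P_3}$. So $|E|=6$, a contradiction.
\end{proof}

We now prove proposition \ref{NoGaps} by induction on $|E|$. Put $k=\tau(M)=\deg g_M$. We have $\eps_1=1$, and $\eps_k>0$ because it is the leading coefficient of $g_M$.

If $|E|\le6$, the two one-vertex trees give $k\le\min(r,|E|-r)\le3$. When $k=3$ the matroid is not series-parallel, so $\eps_2=\beta(M)-1>0$.

Now let $|E|\ge7$. If $M$ is not $3$-connected, it is a $2$-sum of two smaller connected matroids, and the result follows from (G2) and (\ref{FullProduct}). If $M$ is $3$-connected, let $N$ be the minor given by lemma \ref{Chain}. By proposition \ref{Monotone} and induction, $\eps_c(M)\ge\eps_c(N)>0$ for $1\le c\le k-1$. \qed

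\section{Examples}\label{Examples}

\textbf{Example (every pattern occurs):} Let $2\le d\le n-d$; the case $d>n-d$ is dual. Any collection of hyperplanes $x_1+\cdots+x_m=i$, with $i$ an integer, cuts $\Delta(d,n)$ into polytopes of lattice path matroids. If we use all of them, the facets are series-parallel (see \cite{Fer}), and $f_c=F_c$ for every $c$.

Now omit one hyperplane $H$, with $0<i<d$ and $0<m-i<n-d$. Each interior face lying in $H$ disappears, and the faces on its two sides merge. The faces in $H$ subdivide the polytope of $\Unif(i,m)\oplus\Unif(d-i,n-m)$. So the new subdivision has
$$\sum_c(F_c-f_c)t^c=(1+t^{-1})\,g_{\Unif(i,m)}\,g_{\Unif(d-i,n-m)}.$$
For $m=i+n-d-1$ this has degree $i+1$. Hence, for each $k$ with $2\le k\le d$, some subdivision has $f_c=F_c$ exactly when $c>k$. Taking $(d,n,i)=(3,6,1)$ gives the $f$-vector $(5,5,1)$ of section \ref{Intro}.

\medskip
\noindent\textbf{Example (the case $c=3$):} Let $M$ be connected with $\tau(M)=2$. A tree of minimal cost has one vertex of width $2$, and all of its other vertices have width $1$. Since $\lambda(A_a)$ is at most the width of either end of $a$, we have $\lambda(A_a)=1$ for every edge. So $M$ is assembled by $2$-sums from one matroid of rank or corank $2$ and others of rank or corank $1$. That is, $M$ is a series-parallel extension of $\Unif(2,m)$ or $\Unif(m-2,m)$ with $m\ge4$. Conversely, these matroids have $\deg g_M=2$.

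Thus $f_3=F_3$ if and only if two conditions hold. Every facet of $\DD$ must be a series-parallel extension of a uniform matroid of rank or corank at most $2$, and every interior face of codimension one must be a direct sum of two series-parallel matroids.

\medskip
\noindent\textbf{Example (beyond $2$-sums):} Let $M$ be the matroid whose polytope is the half of $\Delta(4,8)$ where $x_1+x_2+x_3+x_4\le2$. It is $3$-connected, of rank and corank $4$. Place $1,2,3,4$ at a white vertex and $5,6,7,8$ at an adjacent black vertex. Both widths are $2$, and both matroids $R_v$ are $\Unif(3,5)$. So this tree is rigid and $\tau(M)=3$. Indeed, the two halves of $\Delta(4,8)$ are isomorphic, so
$$g_M=\tfrac12\bigl(g_{\Unif(4,8)}-g_{\Unif(2,4)}^2\bigr)=10t+13t^2+4t^3.$$

\section{Further Questions and Speculations}

We have determined when $F_c-f_c$ vanishes, but we have no subtraction-free combinatorial rule for its value. Such a rule would follow from an answer to the question, raised in \cite{Spe}, of what the coefficients of $g_M$ count. The leading coefficient may be the easiest case. In the last example it is $4=2\cdot2$, and $2$ is the leading coefficient of $g_{\Unif(2,5)}$.

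\medskip
\noindent\textbf{Question:} If $T$ is a rigid tree for $M$, is the leading coefficient of $g_M$ a product, over the vertices $v$ of $T$, of numbers depending only on $\rho_v$?

\end{document}
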